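# Risk equivalence of white noise and sampling in inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unknown $f$ is observed through a known transform $Af$, either in Gaussian white noise or by sampling. We prove that, if $Af$ is bounded above, every bounded estimator in the white noise model has a counterpart under Poisson sampling with the same mean and no larger covariance at every $f$. The converse holds if $Af$ is bounded below. The function class, the operator, the estimand and the sample size are otherwise arbitrary. It follows that the minimax quadratic risk in density estimation lies between two white noise risks, up to an exponentially small term. In regression with errors of bounded variance, the minimax risk is asymptotically equal to the white noise risk, constant included, for every linear problem over a convex class whose transform is totally bounded in the supremum norm. These results hold also where asymptotic equivalence in Le Cam's sense fails. Error probabilities of tests and $L_p$ risks transfer within a factor 2, and risks for arbitrary metrics within logarithmic factors. We give applications to deconvolution, tomography and additive models.

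*AMS subject classifications:* 62G07, 62B15, 62C20.

*Keywords:* asymptotic equivalence, deconvolution, Gaussian white noise, minimax risk, Poisson process, tomography.

## 1. Introduction

We study the recovery of an unknown $f$ from noisy observations of a transform $Af$. The theory of this problem is usually developed first in the Gaussian white noise model. It is then developed again, under additional conditions, for the models in which data are actually collected. We show that the second step can be carried out once for all function classes and all operators.

Let $(\mathbf Y,\mathcal Y,\nu)$ be a $\sigma$-finite measure space with a countably generated $\sigma$-field. Let $\mathcal F$ be any set and let $A:\mathcal F\to L_2(\nu)$ be a known map, not necessarily linear. We compare four models.

- **White noise, $\mathsf W_m$.** We observe $dY=Af\,d\nu+m^{-1/2}dW$. That is, we observe a Gaussian process $Y(\phi)$, $\phi\in L_2(\nu)$, with mean $\langle\phi,Af\rangle$ and covariance $m^{-1}\langle\phi,\phi'\rangle$.
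- **Density estimation, $\mathsf D_n$.** We observe i.i.d. $X_1,\dots,X_n$ with $\nu$-density $Af$.
- **Poisson sampling, $\mathsf P_t$.** We observe the points $X_i$ of a Poisson process with finite intensity measure $t\,Af\,d\nu$.
- **Regression, $\mathsf R_n$.** Here $\nu$ is a probability measure. We observe $n$ i.i.d. pairs $(X_i,Z_i)$ with $X_i\sim\nu$, $E(Z_i|X_i)=Af(X_i)$ and $\operatorname{Var}(Z_i|X_i)\le\sigma^2$, where $\sigma>0$ is known. The conditional law of $Z_i$ is otherwise unknown, and all statements and suprema range over this law as well as over $f$.

We want to estimate $\tau(f)$, where $\tau$ maps $\mathcal F$ into a separable Hilbert space $\mathbb H$. The minimax risk in a model $\mathsf E$ is
$$
r(\mathsf E)=r(\mathsf E;\mathcal F)=\inf_{\hat\tau}\sup_{f\in\mathcal F}E_f\|\hat\tau-\tau(f)\|^2 .
$$
For $\tau(f)=f\in L_2(\mathbf R^d)$ this is the minimax mean integrated squared error (MISE) of the inverse problem. Let $\Delta$ be the diameter of $\tau(\mathcal F)$. One consequence of our main theorem is that $b\le Af\le B$ implies
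$$
r(\mathsf W_{n/b})\le r(\mathsf D_n)\le r(\mathsf W_{(1-\epsilon)n/B})+\Delta^2e^{-\epsilon^2n/2}
\tag{1}
$$
for every $n$ and every $0<\epsilon<1$. No smoothness, entropy or convexity condition is involved.

Our starting point is Klemelä and Mammen (2010), who bound the MISE of empirical risk minimizers in $\mathsf W_n$ and in $\mathsf D_n$. Their bounds for $\mathsf D_n$ need extra conditions on $Q=(A^{-1})^*$, namely boundedness of $Qf$ and, for the dense minimizer, bracketing and preservation of positivity. Their oracle inequality for additive models is confined to white noise, and they propose the white noise results as a step towards regression. By our results, each of their white noise upper bounds is attained under sampling and in regression as soon as $Af$ is bounded.

The established general tool for such transfers is asymptotic equivalence in Le Cam's sense. See Brown and Low (1996), Nussbaum (1996), Brown et al. (2002, 2004), Reiß (2008) and Ray and Schmidt-Hieber (2018). It covers all bounded losses, but it is asymptotic and requires smoothness above $d/2$ in dimension $d$. Without enough smoothness it is false, as shown by Efromovich and Samarov (1996) and Brown and Zhang (1998).

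Outside this range, risks have been compared for special problems. Donoho and Liu (1991) and Polyanskiy and Wu (2019) treat real valued linear functionals over convex classes. Donoho and Johnstone (1999) treat Besov classes in regression. For direct estimation of the whole function, the entropy characterizations of Yang and Barron (1999), Neykov (2022) and Shrotriya and Neykov (2022) give matching orders. To our knowledge, no comparison for arbitrary classes, operators and estimands was known.

The proof pairs the statistics
$$
\exp\{Y(\phi)-\|\phi\|_2^2/(2m)\}\qquad\text{and}\qquad\prod_i\{1+\phi(X_i)/t\}.
$$
They have the same mean, and their covariance kernels can be compared by Schur's product theorem. The underlying algebra is classical. It is the Fock space structure shared by Gaussian and Poisson processes (Janson 1997; Last and Penrose 2011), and the decomposition of Hoeffding (1948). Unbiased estimators of polynomials have been used in particular problems, for example by Cai and Low (2011) and Wu and Yang (2016). Kunisky (2021) compared low-degree likelihood ratio norms across exponential families. The order between experiments that we use implies the "less noisy" order of Körner and Marton (1977), through the $\chi^2$ criterion of Makur and Polyanskiy (2018). What seems to be new is that white noise and sampling are comparable in this order, so that whole risk functions can be transferred.

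**Contents.** Section 2 states the transfer theorem. Section 3 derives bounds and exact asymptotics for the quadratic risk. Section 4 treats other losses. Sections 5 and 6 give examples of operators and of function spaces. The proofs are in Section 7. The appendix constructs a pilot estimator and a counterexample.

**Notation.** The inner product and norm of $L_2(\nu)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. Bounds on $Af$ hold $\nu$-almost everywhere and for all $f\in\mathcal F$. For symmetric kernels, $K\preceq L$ means that $L-K$ is positive semidefinite. We write $a_n\sim b_n$ if $a_n/b_n\to1$. The model $\mathsf R_t^*$ is the regression model with a Poisson($t$) number of pairs.

## 2. Transfer of estimators

**Definition of the order.** Let $\mathsf E$ and $\mathsf E'$ be models indexed by $\mathcal F$. We write $\mathsf E'\succeq\mathsf E$ if the following holds. For every bounded statistic $S$ of $\mathsf E$ with values in a separable Hilbert space, there is a square integrable statistic $T$ of $\mathsf E'$ such that
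$$
E_fT=E_fS,\qquad \operatorname{Var}_f\langle u,T\rangle\le\operatorname{Var}_f\langle u,S\rangle
\quad\text{for all }f\text{ and all }u.
\tag{2}
$$
The statistic $T$ does not depend on $f$. Summing over an orthonormal basis gives
$$
E_f\|\Gamma(T-z)\|^2\le E_f\|\Gamma(S-z)\|^2
\tag{3}
$$
for every vector $z$ and every bounded operator $\Gamma$. Both $z$ and $\Gamma$ may depend on $f$.

**Theorem 1.** *Let $0<b,B<\infty$.*

1. *If $0\le Af\le B$, then $\mathsf P_t\succeq\mathsf W_{t/B}$.*
2. *If $|Af|\le B$, then $\mathsf R^*_t\succeq\mathsf W_{t/(\sigma^2+B^2)}$.*
3. *If $Af\ge b$, then $\mathsf W_{t/b}\succeq\mathsf P_t$ and $\mathsf W_{n/b}\succeq\mathsf D_n$.*

Theorem 1 is proved in Section 7.2.

**Remark 1.** The constants in parts 1 and 3 cannot be improved. For constant intensities $Af\equiv\theta\in[b,B]$ on a probability space, the Fisher information is $t/\theta$ in $\mathsf P_t$ and $m$ in $\mathsf W_m$. The order $\succeq$ compares $\chi^2$ divergences (Section 7.5), and hence Fisher informations.

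**Remark 2.** For $g>0$, replacing $\nu$ by $g\nu$ and $Af$ by $Af/g$ does not change $\mathsf D_n$ or $\mathsf P_t$. It turns $\mathsf W_m$ into the model
$$
\mathsf W_m^g:\qquad dY=Af\,d\nu+(g/m)^{1/2}dW .
$$
Parts 1 and 3 therefore also apply to $\mathsf W^g$, with bounds on $Af/g$.

**Remark 3.** The statistic $T$ is not obtained by simulating one model from the other. Appendix B shows that such a simulation can be impossible however large the sample is. In parts 1 and 2, $T$ is a limit of linear combinations of products over the observations. We make no claim about the cost of computing it.

## 3. Bounds for the quadratic risk

Throughout this section $\Delta<\infty$.

### 3.1. Fixed sample size

**Theorem 2.** *Let $0<\epsilon<1$.*

1. *If $0\le Af\le B$, then*
$$
r(\mathsf P_t)\le r(\mathsf W_{t/B}),\qquad r(\mathsf D_n)\le r(\mathsf W_{(1-\epsilon)n/B})+\Delta^2e^{-\epsilon^2n/2}.
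$$
2. *If $|Af|\le B$, then*
$$
r(\mathsf R_n)\le r(\mathsf W_{(1-\epsilon)n/(\sigma^2+B^2)})+\Delta^2e^{-\epsilon^2n/2}.
$$
3. *If $Af\ge b$, then $r(\mathsf W_{t/b})\le r(\mathsf P_t)$ and $r(\mathsf W_{n/b})\le r(\mathsf D_n)$.*

*Each inequality also holds for risk functions: for every estimator in the model on the right there is one estimator in the model on the left that satisfies the inequality at every $f$.*

Theorem 2 is proved in Section 7.3. Its last assertion shows that Bayes risks, oracle inequalities and adaptive rates transfer as well.

**Convex classes.** Linear inverse problems over convex classes satisfy the condition

> (C) $\mathcal F$ is convex, $A$ and $\tau$ are affine, and $\tau$ is not constant.

Under (C) the remainder term disappears, and the lower bound on $Af$ is needed for only one $f$.

**Corollary 1.** *Assume (C). Let the functions $Af$ be densities bounded by $B$, and let $Af_0\ge b$ for some $f_0\in\mathcal F$. With a universal constant $C$, for all $n$,*
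$$
\tfrac14\,r(\mathsf W_{n/b})\le r(\mathsf D_n)\le C\,r(\mathsf W_{n/B})\le C\,\frac Bb\,r(\mathsf W_{n/b}).
$$

*Proof.* For $\lambda\ge1$, the class $\mathcal F_\lambda=f_0+\lambda^{-1/2}(\mathcal F-f_0)$ is contained in $\mathcal F$. Rescaling gives $r(\mathsf W_{\lambda m};\mathcal F_\lambda)=\lambda^{-1}r(\mathsf W_m;\mathcal F)$. Hence
$$
r(\mathsf W_{\lambda m})\le r(\mathsf W_m)\le\lambda\, r(\mathsf W_{\lambda m}).
\tag{4}
$$
Let $\delta$ be the $L_2$ diameter of $A\mathcal F$. Apply the two-point bound to points of a segment in $\mathcal F$ whose transforms are at distance at most $m^{-1/2}$. This gives, with a universal $c>0$,
$$
r(\mathsf W_m)\ge c\,\Delta^2\min\{1,(m\delta^2)^{-1}\}.
\tag{5}
$$
On $\mathcal F_4$ we have $Af\ge b/2$. By Theorem 2,
$$
r(\mathsf D_n)\ge r(\mathsf W_{2n/b};\mathcal F_4)=\tfrac14 r(\mathsf W_{n/(2b)})\ge\tfrac14r(\mathsf W_{n/b}).
$$
For the upper bound take $\epsilon=1/2$ in Theorem 2. Since $\delta^2\le2B$, (5) shows that $\Delta^2e^{-n/8}$ is at most a universal multiple of $r(\mathsf W_{n/(2B)})$. Now apply (4). $\square$

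### 3.2. Exact asymptotics

A pilot estimator that is consistent in the supremum norm closes the gap between the upper and lower bounds. No rate is required of it. In density estimation the noise level depends on $f$, so we use the localized white noise risk
$$
r_m^{\rm loc}(\eta)=\sup_{g\in A\mathcal F}r\bigl(\mathsf W_m^g;\{f:\|Af/g-1\|_\infty\le\eta\}\bigr).
$$

**Theorem 3.** *Let $\nu$ be a probability measure and let $A\mathcal F$ be totally bounded in $L_\infty(\nu)$.*

1. *For each $0<\epsilon<1$ there is $c>0$ such that, for large $n$,*
$$
r(\mathsf W_{(1+\epsilon)n/\sigma^2})-e^{-cn}\le r(\mathsf R_n)\le r(\mathsf W_{(1-\epsilon)n/\sigma^2})+e^{-cn}.
$$
*Under (C), $r(\mathsf R_n)\sim r(\mathsf W_{n/\sigma^2})$.*

2. *Let the functions $Af$ be densities with $Af\ge b>0$. For each $0<\eta<1/3$ there is $c>0$ such that, for large $n$,*
$$
r^{\rm loc}_{n/(1-\eta)}(\eta)\le r(\mathsf D_n)\le r^{\rm loc}_{(1-3\eta)n}(\eta)+e^{-cn}.
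$$
*Under (C), all limit points of $r(\mathsf D_n)/r_n^{\rm loc}(\eta)$ lie in $[1-\eta,(1-3\eta)^{-1}]$.*

Theorem 3 is proved in Section 7.4.

**Remark 4.** It matters that the drift is linear in $Af$. In the model $dY=\sqrt{Af}\,d\nu+\frac12n^{-1/2}dW$ of Nussbaum (1996), the functional $\int\sqrt{Af}\,d\nu$ on $[0,1]$ can be estimated with risk $1/(4n)$. For densities of Hölder smoothness $s<1/4$, its minimax risk under sampling is at least of order $n^{-8s/(4s+1)}$ (Birgé and Massart 1995). So Theorem 3 would be false for the square root model.

**Remark 5.** The upper bound for regression applies in particular to Gaussian errors. The lower bound uses the freedom in the error law, and this cannot be avoided. If the error variance is known exactly and the errors are Gaussian, then $n^{-1}\sum Z_i^2-\sigma^2$ estimates $\|Af\|_2^2$ at the parametric rate. In white noise this is impossible for $s<1/4$; compare Efromovich and Samarov (1996).

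## 4. Other loss functions

The following results apply to each pair of models in Theorem 1. When the losses are bounded, a Poisson sample can be replaced by a sample of fixed size as in Section 7.3.

**Theorem 4.** *Let $\mathsf E'\succeq\mathsf E$.*

1. *For every test $S$ in $\mathsf E$ there is a randomized test $T$ in $\mathsf E'$ with $E_fT\le2E_fS$ and $E_f(1-T)\le2E_f(1-S)$ for all $f$.*
2. *Let each $\tau(f)$ be a measurable real function on a $\sigma$-finite, countably generated measure space. For every jointly measurable estimator $S$ in $\mathsf E$ there is an estimator $T$ in $\mathsf E'$ such that, for all $f$ and all $1\le p<\infty$,*
$$
E_f\|T-\tau(f)\|_p^p\le2\,E_f\|S-\tau(f)\|_p^p .
$$
3. *Let $f$ have a finitely supported prior. Let $U$ take finitely many values and be conditionally independent of the data given $f$. Then the mutual informations satisfy $I(U;\text{data of }\mathsf E')\ge I(U;\text{data of }\mathsf E)$.*

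Now let $\tau$ take values in an arbitrary metric space $(\mathbb M,\varrho)$, and let $\Delta<\infty$ be the diameter of $\tau(\mathcal F)$.

**Theorem 5.** *Let $\mathsf E'\succeq\mathsf E$, where $\mathsf E'$ is a dominated family. Assume that an estimator $\hat\tau$ in $\mathsf E$ satisfies $\sup_fE_f\varrho(\hat\tau,\tau(f))\le\psi$, and that $\tau(\mathcal F)$ contains a $\psi$-net of $N$ points. Let $k\ge0$ be an integer with $2^k\ge\Delta^2\psi^{-2}\log N$. Then the minimax risk for the loss $\varrho$, based on $k$ independent repetitions of $\mathsf E'$, is at most $(2k+2)\psi$.*

Theorems 4 and 5 are proved in Sections 7.5 and 7.6.

**Remark 6.** Suppose that $b\le Af\le B$ and that the metric entropy of $\tau(\mathcal F)$ grows at most polynomially. Then a rate $n^{-\alpha}$ in one of the models $\mathsf W_n,\mathsf P_n,\mathsf D_n$ gives the rate $n^{-\alpha}(\log n)^{1+\alpha}$ in the other two, for any metric. We do not know whether the logarithms can be removed for all metrics.

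## 5. Examples of operators

### 5.1. Convolution

Let $Af=a*f$ on $\mathbf R^d$, where $a$ is a bounded density and $\mathcal F$ is an $L_2$-bounded class of densities. Then $Af\le\|a\|_\infty$. By Theorem 2, the white noise bounds of Klemelä and Mammen (2010) for the $\delta$-net minimizer and the dense minimizer are attained in the errors-in-variables model, up to constants and an exponentially small term. No bracketing and no further condition on $Q$ is needed. The estimator is the transfer of the minimizer, not the minimizer itself.

For periodic convolution on $[0,1]^d$ we obtain both directions. Let $\mathcal F$ be any convex class of densities that are bounded by $B$, and let it contain the uniform density and at least one other. For every error distribution, Corollary 1 gives
$$
\tfrac14\,r(\mathsf W_n)\le r(\mathsf D_n)\le CB\,r(\mathsf W_n).
\tag{6}
$$
The constants do not depend on the dimension or on the degree of ill-posedness.

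### 5.2. Radon transform

In the model of Johnstone and Silverman (1990) for emission tomography, $f$ is a density with respect to the uniform distribution on the disk, and $Af$ is the average of $f$ over a chord. Thus $A$ preserves constants and upper bounds, and (6) holds for every class of the kind just described.

Theorem 2 also covers nonconvex classes. Candès and Donoho (2002) consider bounded, compactly supported images that are twice differentiable away from a $C^2$ edge. For Radon data in white noise of level $\varepsilon$ they obtain the MISE $\varepsilon^{4/5-o(1)}$. The line integrals of these images are bounded. Hence, for the nonnegative images in their class, the MISE $t^{-2/5+o(1)}$ is attainable from Poisson data with exposure $t$.

## 6. Examples of function spaces

### 6.1. Classes of low smoothness

A Hölder ball on $[0,1]^d$ is totally bounded in the supremum norm for every smoothness $s>0$. So is its image under any linear operator that is bounded on $L_\infty$. Theorem 3 gives $r(\mathsf R_n)\sim r(\mathsf W_{n/\sigma^2})$ for all such problems, including those with $s\le d/2$.

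Exact constants can transfer even when the counts stay bounded. Let $N_i\sim\text{Poisson}(\lambda_i)$, $i=1,\dots,k$, be independent, with $\lambda_i\in[b,B]$ and fixed $0<b<B$. Let $\tau=k^{-1}\sum_i|\lambda_i-(b+B)/2|$.

Cai and Low (2011) consider independent $N(\theta_i,1)$ observations with $|\theta_i|\le M$. They prove that the minimax risk for $k^{-1}\sum|\theta_i|$ is asymptotic to $\beta_*^2M^2(\log\log k/\log k)^2$, where $\beta_*$ is Bernstein's constant. By rescaling, this formula holds for every fixed noise variance. The two bounds of Theorem 2 therefore agree, and the Poisson minimax risk is asymptotic to
$$
\beta_*^2\,\frac{(B-b)^2}4\left(\frac{\log\log k}{\log k}\right)^2,\qquad k\to\infty.
$$

### 6.2. Additive models

Klemelä and Mammen (2010) give conditions under which an additive inverse problem in white noise has the rate of its hardest component. We obtain an oracle property with the exact constant, in regression, for general convex components.

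Let $\nu$ be Lebesgue measure on $[0,1]^d$, and let $A$ be periodic convolution with an integrable kernel. Let $\mathcal F_j$ be a convex, $L_2$-bounded set of at least two functions that depend only on $x_j$ and have integral zero. Put $\mathcal F=\mathcal F_1+\dots+\mathcal F_d$ and $\tau(f)=f$.

**Corollary 2.** *If each $A\mathcal F_j$ is totally bounded in $L_\infty$, then*
$$
r(\mathsf R_n;\mathcal F)\sim\sum_{j=1}^dr(\mathsf R_n;\mathcal F_j).
$$

*Proof.* The spaces of centered functions of the single variables $x_j$ are mutually orthogonal and invariant under $A$. So the white noise observation splits into independent parts, and the loss is the sum of the losses of the parts. Adding the component estimators gives $r(\mathsf W_m;\mathcal F)\le\sum_jr(\mathsf W_m;\mathcal F_j)$. A product of nearly least favorable priors gives the reverse inequality. Apply Theorem 3 to $\mathcal F$ and to each $\mathcal F_j$. $\square$

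## 7. Proofs

### 7.1. A preliminary lemma

We first reduce (2) to a comparison of kernels.

**Lemma 1.** *Let $\mathsf E=(P_f)$ and $\mathsf E'$ be two models, and let $P_*$ be a probability measure with $dP_f/dP_*\in L_2(P_*)$ for all $f$. Let $U_\phi\in L_4(P_*)$ and $U'_\phi$, $\phi\in\Phi$, be real statistics of $\mathsf E$ and $\mathsf E'$. Assume that, for every $f$,*
$$
E_fU'_\phi=E_fU_\phi,\qquad (E_fU'_\phi U'_{\phi'})_{\phi,\phi'}\preceq(E_fU_\phi U_{\phi'})_{\phi,\phi'} .
$$
*Let $S$ be a limit in $L_4(P_*;\mathbb H)$ of finite sums $\sum_lv_lU_{\phi_l}$ with $v_l\in\mathbb H$. Then there is a statistic $T$ of $\mathsf E'$ satisfying (2).*

*Proof.* Choose such sums $S_k$ with $E_*\|S_k-S\|^4\le16^{-k}$. By the Cauchy–Schwarz inequality, $E_f\|S_k-S\|^2\le C_f4^{-k}$. Form $T_k$ from $S_k$ by replacing each $U_\phi$ by $U_\phi'$. The assumptions give
$$
E_fT_k=E_fS_k,\qquad E_f\langle u,T_k\rangle^2\le E_f\langle u,S_k\rangle^2 .
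$$
The same relations hold for the differences $T_{k+1}-T_k$ and $S_{k+1}-S_k$. Summing over an orthonormal basis, we get
$$
\sum_k\bigl(E_f\|T_{k+1}-T_k\|^2\bigr)^{1/2}\le\sum_k\bigl(E_f\|S_{k+1}-S_k\|^2\bigr)^{1/2}<\infty .
$$
So $T_k$ converges almost surely and in mean square under every $f$. Put $T=\lim T_k$ where the limit exists and $T=0$ elsewhere. This definition does not involve $f$, and (2) follows by passing to the limit. $\square$

If the $U_\phi$ span a dense subspace of $L_4(P_*)$, then the lemma applies to every bounded $S$, by projection on finite dimensional subspaces of $\mathbb H$.

We also use Schur's theorem that pointwise products of positive semidefinite kernels are positive semidefinite. For pointwise powers we have $L^j-K^j=(L-K)\sum_{i<j}L^iK^{j-1-i}$. Therefore
$$
0\preceq K\preceq L\quad\Longrightarrow\quad K^j\preceq L^j\ \ (j\ge0)\quad\text{and}\quad e^K\preceq e^L .
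\tag{7}
$$
These relations are preserved when both sides are multiplied by a kernel of the form $a(\phi)a(\phi')$.

### 7.2. Proof of Theorem 1

In $\mathsf W_m$ put $G_\phi=\exp\{Y(\phi)-\|\phi\|_2^2/(2m)\}$. Write $\mu_\phi=\langle\phi,Af\rangle$. Then
$$
E_fG_\phi=e^{\mu_\phi},\qquad E_fG_\phi G_{\phi'}=e^{\mu_\phi}e^{\mu_{\phi'}}\exp\{m^{-1}\langle\phi,\phi'\rangle\}.
\tag{8}
$$

In $\mathsf R_t^*$ put $H_\phi=\prod_i\{1+Z_i\phi(X_i)/t\}$. In $\mathsf P_t$ use the same formula with $Z_i=1$. For a Poisson process with finite intensity measure $\Lambda$ and $u\in L_1(\Lambda)$, the product of $u$ over the points has mean $\exp\int(u-1)\,d\Lambda$. Hence
$$
E_fH_\phi=e^{\mu_\phi},\qquad E_fH_\phi H_{\phi'}=e^{\mu_\phi}e^{\mu_{\phi'}}\exp\Bigl\{t^{-1}\int\phi\phi'v\,d\nu\Bigr\}.
\tag{9}
$$
Here $v=Af$ in $\mathsf P_t$, and $v(x)=E(Z_i^2|X_i=x)$ in $\mathsf R^*_t$.

**Parts 1 and 2.** In both cases $0\le v\le t/m$. So
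$$
0\preceq t^{-1}\int\phi\phi'v\,d\nu\preceq m^{-1}\langle\phi,\phi'\rangle .
$$
By (7), the kernel in (9) is dominated by the kernel in (8).

Let $P_*$ be the law of $Y$ with zero drift. Then $dP_f/dP_*\in L_2(P_*)$. The $G_\phi$ span a dense subspace of $L_4(P_*)$. Indeed, if $F\in L_{4/3}(P_*)$ is orthogonal to all of them, then every finite dimensional marginal of the signed measure $F\,dP_*$ has Laplace transform zero, so $F=0$. Apply Lemma 1 with $U=G$ and $U'=H$.

**Part 3, Poisson sampling.** Since $Af\ge b$ is integrable, $\nu$ is finite. Now $v\ge b=t/m$, so the kernel in (8) is dominated by the kernel in (9). Let $P_*$ be the Poisson law with intensity $t\nu$. Then
$$
E_*(dP_f/dP_*)^2=\exp\{t\|Af-1\|_2^2\}<\infty .
$$
The $H_\phi$ with bounded $\phi$ are the products $\prod_iu(X_i)$ with bounded $u$. Suppose that $F\in L_{4/3}(P_*)$ is orthogonal to all of them, and let the symmetric function $F_j$ be its restriction to configurations of $j$ points. Replacing $u$ by $zu$ and comparing powers of $z$ gives $\int F_j\,u^{\otimes j}\,d\nu^{\otimes j}=0$. By polarization, $F_j=0$. So the span is dense, and Lemma 1 applies with $U=H$ and $U'=G$.

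**Part 3, density estimation.** Averaging $S$ over permutations of the sample preserves its mean and does not increase its variances. So we may assume that $S$ is symmetric. Let $\bar\nu=\nu/\nu(\mathbf Y)$ and $P_*=\bar\nu^{\otimes n}$. The densities $dP_f/dP_*$ are in $L_2(P_*)$. By polarization, the statistics $U_\phi=\prod_{i=1}^n\phi(X_i)$ with bounded $\phi$ span a dense subspace of the symmetric functions in $L_4(P_*)$.

With $L(\phi,\phi')=\operatorname{Cov}_f(\phi(X_1),\phi'(X_1))$ we have
$$
E_fU_\phi=\mu_\phi^n,\qquad E_fU_\phi U_{\phi'}=\sum_{j=0}^n\binom nj(\mu_\phi\mu_{\phi'})^{n-j}L(\phi,\phi')^j .
\tag{10}
$$

In $\mathsf W_{n/b}$ put $V_\phi=\bar\phi+Y(\phi-\bar\phi)$, where $\bar\phi=\int\phi\,d\bar\nu$. Since $Af$ is a density, $V_\phi$ has mean $\mu_\phi$. Its covariance kernel
$$
K(\phi,\phi')=\frac bn\,\langle\phi-\bar\phi,\phi'-\bar\phi'\rangle
$$
does not depend on $f$. Moreover,
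$$
nK(\phi,\phi)=b\min_c\int(\phi-c)^2d\nu\le\min_c\int(\phi-c)^2Af\,d\nu=L(\phi,\phi).
$$
Both kernels are bilinear, so $0\preceq nK\preceq L$.

Let $U'_\phi$ be the coefficient of $s^n/n!$ in $\exp\{sV_\phi-s^2K(\phi,\phi)/2\}$. This is a Hermite polynomial in $V_\phi$. The product of two such generating functions has mean $\exp\{s\mu_\phi+s'\mu_{\phi'}+ss'K(\phi,\phi')\}$. Comparing coefficients gives
$$
E_fU'_\phi=\mu_\phi^n,\qquad E_fU'_\phi U'_{\phi'}=\sum_{j=0}^n\binom nj(\mu_\phi\mu_{\phi'})^{n-j}\frac{n!}{(n-j)!}K(\phi,\phi')^j .
\tag{11}
$$
By (7),
$$
\frac{n!}{(n-j)!}K^j\preceq(nK)^j\preceq L^j .
$$
So (11) is dominated term by term by (10), and Lemma 1 applies. $\square$

### 7.3. Proof of Theorem 2

Let $\mathbb K$ be the closed convex hull of $\tau(\mathcal F)$. Projecting an estimator on $\mathbb K$ does not increase its loss. After projection the estimator is bounded and its loss is at most $\Delta^2$. Apply Theorem 1 and (3) with $z=\tau(f)$ and $\Gamma$ the identity, and project again. This proves part 3, the first inequality of part 1, and the version of part 2 for $\mathsf R_t^*$.

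For a sample of fixed size $n$, draw $N\sim\text{Poisson}((1-\epsilon)n)$ independently of the data. If $N\le n$, apply the estimator for the Poisson model to the first $N$ observations. Otherwise return a fixed point of $\mathbb K$. This adds at most $\Delta^2P(N>n)$ to the risk. By the Chernoff bound,
$$
P(N>n)\le\exp\{n(\epsilon+\log(1-\epsilon))\}\le e^{-\epsilon^2n/2}.
$$
Averaging over $N$ removes the randomization without increasing the risk. $\square$

### 7.4. Proof of Theorem 3

Lemma 2 in Appendix A provides, for a given $\eta>0$, functions $g_1,\dots,g_J\in A\mathcal F$ and a pilot estimator $\hat\jmath$. Except with exponentially small probability, $f\in\mathcal F_{\hat\jmath}$, where
$$
\mathcal F_j=\{f:\|Af-g_j\|_\infty\le\eta\}.
$$
We compute $\hat\jmath$ from one part of the data. To the remaining, independent part we apply a $\mathbb K$-valued estimator designed for $\mathcal F_{\hat\jmath}$. A failure of the pilot costs at most $\Delta^2$.

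**Regression, upper bound.** Use $\lceil\eta n\rceil$ observations for the pilot and let $n'=n-\lceil\eta n\rceil$. For $f\in\mathcal F_j$, the responses $Z_i-g_j(X_i)$ have regression function $Af-g_j$, which is bounded by $\eta$. Subtracting $g_j$ from the drift does not change the white noise model. Theorem 2 gives, for some $c>0$ and large $n$,
$$
r(\mathsf R_n)\le r\bigl(\mathsf W_{(1-\eta)n'/(\sigma^2+\eta^2)}\bigr)+e^{-cn}.
$$
Choose $\eta$ small in terms of $\epsilon$ and $\sigma$.

**Regression, lower bound.** Let $\eta<\sigma$. For $f\in\mathcal F_j$ consider the responses $Z=g_j(X)+\sigma\xi$, where
$$
\xi\in\{-1,1\},\qquad E(\xi|X)=(Af-g_j)(X)/\sigma .
$$
They have the required conditional mean, and their conditional variance is at most $\sigma^2$. With respect to the product of $\nu$ and the uniform law on $\{-1,1\}$, the pair $(X,\xi)$ has the density
$$
1+\xi\,(Af-g_j)(x)/\sigma\ \ge\ 1-\eta/\sigma .
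$$
By Theorem 2, $r(\mathsf R_n)$ is at least the minimax risk over $\mathcal F_j$ in the white noise model with this drift and with $m=n/(1-\eta/\sigma)$.

In that model, the part of the observation that is even in $\xi$ has a known law and is independent of the odd part. The odd part has drift $(Af-g_j)/\sigma$, so it is equivalent to $\mathsf W_{m/\sigma^2}$. Therefore
$$
\max_jr(\mathsf W_{m/\sigma^2};\mathcal F_j)\le r(\mathsf R_n).
$$
The model $\mathsf W_{m/\sigma^2+\eta n}$ is equivalent to independent observations from $\mathsf W_{m/\sigma^2}$ and $\mathsf W_{\eta n}$. Using the second for the pilot gives
$$
r(\mathsf W_{m/\sigma^2+\eta n})\le r(\mathsf R_n)+e^{-cn}.
$$
Again choose $\eta$ small.

**Density estimation.** The lower bound follows from Theorem 2 and Remark 2, applied to each local class.

For the upper bound, use $\lceil\eta n\rceil$ observations for a pilot of accuracy $b\eta$. When it succeeds, $\|Af/g_{\hat\jmath}-1\|_\infty\le\eta$. Apply Theorem 2 to the other $n'$ observations, with reference measure $g_{\hat\jmath}\nu$, $B=1+\eta$ and $\epsilon=\eta$. For large $n$ we have $(1-\eta)n'/(1+\eta)\ge(1-3\eta)n$, which proves the bound.

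**The assertions under (C).** The local classes are convex, and $\tau$ is not constant on them. So (4) and (5) apply to $\mathcal F$ and to the local classes. By (5) the exponential terms are negligible. By (4), changing $m$ by a given factor changes the risk by at most that factor. $\square$

### 7.5. Proof of Theorem 4

Let $\chi(y)=y^2/\{y^2+(1-y)^2\}$ for real $y$. Then $0\le\chi\le1$ and
$$
|\chi(y)-z|\le2(y-z)^2,\qquad z\in\{0,1\}.
\tag{12}
$$

**Part 1.** Let $T_0$ be the transfer of $S$, and put $T=\chi(T_0)$. For $z\in\{0,1\}$, (12) and (3) give
$$
E_f|T-z|\le2E_f(S-z)^2\le2E_f|S-z| .
$$

**Part 2.** Denote the underlying measure by $dx$, and let $\gamma$ be a probability measure equivalent to $dx\,du$, $u\in\mathbf R$. The function $S_0(x,u)=1\{S(x)>u\}$ is a bounded $L_2(\gamma)$-valued statistic. Let $T_0$ be its transfer and put
$$
T(x)=\int\bigl[\chi(T_0(x,u))-1\{u<0\}\bigr]\,du,
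$$
with $T(x)=0$ if the integral does not converge absolutely.

Fix $f$ and $p$, and write $\tau=\tau(f)$. Put $z(x,u)=1\{\tau(x)>u\}$ and $w(x,u)=p|u-\tau(x)|^{p-1}$. Apply (3) to multiplication operators and use monotone convergence. This gives
$$
E_f\iint w(T_0-z)^2\,du\,dx\le E_f\iint w(S_0-z)^2\,du\,dx=E_f\|S-\tau\|_p^p .
\tag{13}
$$
We may assume that the right side is finite. With $q=|\chi(T_0)-z|\in[0,1]$,
$$
T(x)-\tau(x)=\int_{u>\tau(x)}q\,du-\int_{u<\tau(x)}q\,du .
$$
Every function $q:(0,\infty)\to[0,1]$ satisfies $(\int q)^p\le\int ps^{p-1}q(s)\,ds$, because $\int_0^sq\le s$. Hence the integral defining $T(x)$ converges almost everywhere, and $|T(x)-\tau(x)|^p\le\int wq\,du$. Now use (12) and (13).

**Part 3.** Let $P,Q$ be two finite mixtures in $\mathsf E$, and let $P',Q'$ be the corresponding mixtures in $\mathsf E'$. We have
$$
1+\chi^2(P\|Q)=\sup_{S\text{ bounded}}\{2E_PS-E_QS^2\}.
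$$
By (2), the transfer of $S$ gives a value in $\mathsf E'$ that is at least as large. Hence $\chi^2(P\|Q)\le\chi^2(P'\|Q')$. Direct integration shows that
$$
\mathrm{KL}(P\|Q)=\int_0^1\chi^2\bigl(P\,\|\,(1-s)P+sQ\bigr)\,\frac{ds}s .
$$
So $\mathrm{KL}(P\|Q)\le\mathrm{KL}(P'\|Q')$. The mutual information is the average divergence of the law of the data given $U$ from its marginal law, and both laws are finite mixtures. $\square$

### 7.6. Proof of Theorem 5

The argument halves an information quantity in each round. This scheme is familiar from entropy proofs of the sunflower lemma, such as that of Tao (2020).

We take the $\psi$-net as the action space. It is finite and $\mathsf E'$ is dominated, so the randomized rules form a convex, weak-star compact set on which each risk is affine and continuous. By the minimax theorem it suffices to bound the Bayes risk for each finitely supported prior.

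Fix such a prior. Let $X^a=(X_1,\dots,X_a)$ now denote $a$ independent repetitions of $\mathsf E'$. For $s\ge\psi$ put
$$
J_a(s)=\inf I(f;U\,|\,X^a).
$$
The infimum is over all net-valued $U$, drawn from a kernel depending on $(f,X^a)$, such that $E\varrho(\tau(f),U)\le s$. Clearly $J_0(\psi)\le\log N$, and $J_a$ is nonincreasing in $s$. We claim that
$$
J_{a+1}(s)+J_a(s+2\psi)\le J_a(s).
\tag{14}
$$

Take any $U$ admissible for $J_a(s)$. Let $X_{a+1}$ and $V$ be fresh observations from $\mathsf E'$ and $\mathsf E$, independent of everything else given $f$. The chain rule gives
$$
J_{a+1}(s)\le I(f;U|X^{a+1})=I(f;U|X^a)-I(U;X_{a+1}|X^a).
\tag{15}
$$
Draw $U'$ from the conditional law of $U$ given $(V,X^a)$, independently of the other variables. Then $(U',V,X^a)$ has the same law as $(U,V,X^a)$. Hence
$$
E\varrho(\tau(f),U')\le\psi+E\varrho(\hat\tau(V),U')=\psi+E\varrho(\hat\tau(V),U)\le s+2\psi .
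$$
Use the data processing inequality, and then part 3 of Theorem 4 with the posterior given $X^a$ as prior. We obtain
$$
J_a(s+2\psi)\le I(f;U'|X^a)\le I(V;U'|X^a)=I(V;U|X^a)\le I(X_{a+1};U|X^a).
$$
Adding this to (15) and taking the infimum over $U$ proves (14).

By (14), $J_a(s)$ is also nonincreasing in $a$. So both terms on the left of (14) are at least $J_{a+1}(s+2\psi)$, and $J_{a+1}(s+2\psi)\le J_a(s)/2$. After $k$ steps,
$$
J_k((2k+1)\psi)\le2^{-k}\log N\le\psi^2/\Delta^2 .
$$
Choose $U$ with $E\varrho(\tau(f),U)\le(2k+1)\psi$ and $I(f;U|X^k)\le2\psi^2/\Delta^2$. Let $\hat U$ be drawn from the conditional law of $U$ given $X^k$. This is an estimator. By Pinsker's inequality, the laws of $(f,U)$ and $(f,\hat U)$ are within $\psi/\Delta$ in total variation. Hence $E\varrho(\tau(f),\hat U)\le(2k+2)\psi$. $\square$

## Appendix A. The pilot estimator

**Lemma 2.** *Let $\nu$ be a probability measure, let $A\mathcal F$ be totally bounded in $L_\infty(\nu)$, and let $\eta>0$. There are $g_1,\dots,g_J\in A\mathcal F$ and $c>0$ such that, in each of $\mathsf W_n$, $\mathsf D_n$ and $\mathsf R_n$, some estimator $\hat\jmath$ satisfies*
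$$
\sup_fP_f(\|Af-g_{\hat\jmath}\|_\infty>\eta)\le e^{-cn}
$$
*for large $n$.*

*Proof.* Let $g_1,\dots,g_J$ be an $\eta/10$-net. Up to a null set, partition $\mathbf Y$ into finitely many sets $E$ of positive measure on which every $g_j$ oscillates by at most $\eta/10$. On each $E$, every $Af$ is within $3\eta/10$ of its average over $E$.

These finitely many averages can be estimated within $\eta/10$, with exponentially small probability of failure. In $\mathsf W_n$ and $\mathsf D_n$ use the empirical averages. In $\mathsf R_n$ the variables $Z_i1_E(X_i)/\nu(E)$ have uniformly bounded variance. Split them into blocks of a fixed size, so large that each block mean has the required accuracy with probability at least $3/4$. Take the median of the block means and apply Hoeffding's inequality.

We obtain a step function $\tilde g$ with $\|\tilde g-Af\|_\infty\le4\eta/10$. The net point nearest to $\tilde g$ is within $5\eta/10$ of $\tilde g$, and hence within $\eta$ of $Af$. $\square$

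## Appendix B. Why the loss must be restricted

We show that no increase of the sample size, by any factor, yields a version of (1) for all bounded losses.

Let $m$ be large, let $n\ge\sqrt m$ be arbitrary, and let $M\ge n^2$ be even. Divide $[0,1]$ into $M$ equal cells. Let $Af=1+\theta_i/2$ on cell $i$, where $\theta_i=\pm1$ and $\sum\theta_i=0$. The task is to produce signs $s_i$ such that
$$
\sum_is_i\theta_i\ge\sqrt{mM}/6 .
$$

In $\mathsf W_m$, let $s_i$ be the sign of the observed cell average minus one. The variables $s_i\theta_i$ are independent and have mean at least $\sqrt{m/M}/3$. By Chebyshev's inequality, the task is solved with probability at least $1-36/m$.

In $\mathsf D_n$, give $\theta$ the uniform prior. Condition on the data and on the signs of the occupied cells. The remaining signs form a uniformly random arrangement whose sum is at most $n$ in absolute value. For any rule, $\sum s_i\theta_i$ therefore has conditional mean at most $2n$ in absolute value and conditional variance at most $2M$. Its second moment is at most $6M$, so the task is solved with probability at most $216/m$.

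Thus $\mathsf W_m$ cannot be simulated from $\mathsf D_n$, even approximately, although $1/2\le Af\le3/2$ and Theorem 2 applies to this class.
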